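\documentclass[12pt]{article}
\usepackage{amssymb, amsthm}
\usepackage{amsmath}

\newtheorem{Rem}{Remark}
\newtheorem{sats}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\loc}{{\rm loc}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\GD}{\Gamma^{\cal D}}
\newcommand{\GN}{\Gamma^{\cal N}}

\begin{document}

\title{A short proof of coercive estimates\\
for the parabolic oblique derivative problem\\ in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Kozlov--Nazarov weighted coercive estimates for the
oblique derivative problem in a wedge, with coefficients only measurable in time.
The maximum principle yields one pointwise bound for the Green function, and one Schur test
then covers both scales of anisotropic spaces.
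\end{abstract}

\section{Introduction}

Let
$$
\cL=\partial_t-a^{ij}(t)D_iD_j
$$
be a parabolic operator in $\mathbb R^n\times\mathbb R$; here $D_i=\partial/\partial x_i$, and
repeated indices are summed. The real symmetric matrix $(a^{ij}(t))$ is merely measurable in $t$,
and its eigenvalues lie in $[\nu,\nu^{-1}]$, where $0<\nu\le1$.

Krylov \cite{Kr2}, \cite{Kr} discovered that these assumptions suffice for coercive estimates in
spaces with mixed norms. Kozlov and Nazarov obtained weighted estimates of this kind for the
Dirichlet problem in a half-space \cite{KN} and in a wedge \cite{KN1}, and then for the oblique
derivative problem in a half-space \cite{KN2} and in a wedge \cite{KN3}. Our purpose is to
simplify the proof of the main result of \cite{KN3}.\medskip

Let $2\le m\le n$. We write $x=(x',x'')\in\mathbb R^m\times\mathbb R^{n-m}$ and
$x'=(x_1,\hat x)$. The wedge is $\cK=K\times\mathbb R^{n-m}$, where
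$$
K=\{x'\in\mathbb R^m:\ x_1>\phi(\hat x)\}
$$
is a cone, $\phi$ has Lipschitz constant $\Lambda$, and $\omega=K\cap\mathbb S^{m-1}$ has
boundary of class $C^{1,1}$.

The admissible weights are described by the {\it critical exponents} of \cite{KN1}. Put
$$
Q_R(x;t)=B_R(x)\times(t-R^2,t],\qquad Q_R^{\cK}(x;t)=Q_R(x;t)\cap(\cK\times\mathbb R).
$$
Solutions of $\cL u=0$ in such a cylinder are taken in the local energy class: the quantities
$\sup_\tau\|u(\cdot;\tau)\|_2$ and $\|Du\|_2$ are finite in the corresponding cylinders of
smaller radius. The exponent $\lambda_c^+$ is the supremum of those $\lambda$ for which there are
$C$ and $\kappa\in(1/2,1)$ such that
\begin{equation}\label{crit}
|u(x;t)|\le C\Big(\frac{|x'|}{R}\Big)^{\lambda}\sup_{Q^{\cK}_{\kappa R}(0;t_0)}|u|
\qquad\mbox{in}\quad Q^{\cK}_{R/2}(0;t_0)
\end{equation}
for all $R>0$, $t_0\in\mathbb R$ and all solutions of $\cL u=0$ in $Q_R^{\cK}(0;t_0)$ vanishing on
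$\partial\cK$. The exponent $\lambda_c^-$ is defined in the same way for
$\widehat\cL=\partial_t-a^{ij}(-t)D_iD_j$. Both are positive \cite[Theorem 2.4]{KN1}.

For $1<p,q<\infty$ the two scales of anisotropic spaces are
$$
L_{p,q}=L_q(\mathbb R;L_p(\cK)),\qquad \widetilde L_{p,q}=L_p(\cK;L_q(\mathbb R)).
$$
We consider the problem
\begin{equation}\label{problem}
\cL u=f\quad\mbox{in}\ \ \cK\times\mathbb R;\qquad
D_1u=0\quad\mbox{for}\ \ x\in\partial\cK,\ x'\ne0 .
\end{equation}
Let $\GD$ be the Dirichlet Green function of $\cL$ in $\cK$, and let $e_1=(1,0,\dots,0)$.
As in \cite{KN3}, the solution of (\ref{problem}) is defined by
\begin{gather}
u(x;t)=\int\limits_{-\infty}^t\int\limits_{\cK}\GN(x,y;t,s)f(y;s)\,dyds,\label{solution}\\
\GN(x,y;t,s)=\int\limits_0^\infty D_{y_1}\GD(x+\zeta e_1,y;t,s)\,d\zeta .\label{GN}
\end{gather}
If the integral (\ref{solution}) diverges, it is understood by continuity from
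$f\in C_0^\infty(\cK\times\mathbb R)$, modulo affine functions of $(\hat x,x'')$; see the end of
the proof.

\begin{sats}[\cite{KN3}, Theorem 2]\label{main}
Let $1<p,q<\infty$, let $X$ be either of the spaces $\widetilde L_{p,q}$, $L_{p,q}$, and let
\begin{equation}\label{mu}
-\frac mp+(1-\lambda_c^+)_+<\mu<m-\frac mp-(1-\lambda_c^-)_+ .
\end{equation}
If $|x'|^\mu f\in X$, then the solution {\rm(\ref{solution})} of problem {\rm(\ref{problem})}
satisfies
\begin{equation}\label{est}
\||x'|^\mu\partial_tu\|_X+\||x'|^\mu D^2u\|_X\le C\,\||x'|^\mu f\|_X .
\end{equation}
\end{sats}

\begin{Rem}\label{const}
By {\rm(\ref{mu})} we can fix $a,b\in[0,1)$ with
\begin{equation}\label{ab}
1-a<\lambda_c^+,\qquad 1-b<\lambda_c^-,\qquad a<\mu+\frac mp<m-b .
\end{equation}
Then {\rm(\ref{crit})} holds for $\cL$ with $\lambda=1-a$ and for $\widehat\cL$ with
$\lambda=1-b$. The constant in {\rm(\ref{est})} depends only on $\nu$, $\mu$, $p$, $q$, $\cK$
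and on the exponents and constants in these two inequalities. The last dependence is not
displayed in {\rm\cite{KN3}}, where it enters through the Green function estimates of
{\rm\cite{KN1}}. It cannot be dropped altogether, see Remark {\rm\ref{example}}.
\end{Rem}

The only earlier proof known to us is that of \cite{KN3}. It compares $\GN$ with the fundamental
solution $\Gamma$ through a boundary integral representation, estimates the resulting integrals
and their time derivatives, and treats the two scales separately by interpolation, duality and a
Calder\'on--Zygmund type theorem. We avoid all these steps by two observations.
First, the maximum principle shows that $\Gamma-\GD$ is exponentially small when the distance to
the boundary exceeds $\sqrt{t-s}$, and this makes the integration in (\ref{GN}) immediate.
Second, the resulting majorant acts in time as a maximal function, so a single Schur test in $x$
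serves both scales and all $q$. We use no estimate from \cite{KN3}, and from \cite{KN1} we need
no estimate near the boundary beyond the definition (\ref{crit}).

Several ingredients are borrowed. The comparison of $\GN$ with $\Gamma$ is from \cite{KN3}.
Applying a local estimate in each variable of $\GD$ in turn is the method of \cite{KN1}.
For cones, a bound of the form (\ref{zero}) below is due to Kim, Lee and Seo \cite{KLS}, who also
worked with products of powers of the two distances \cite{KLS1}. The commutator with a power
weight goes back to Stein \cite{St} and is used in \cite{KN3} as well. Integration of interior
estimates along rays and majorization by the maximal function are classical, see \cite{St1};
for the use of the latter in the time variable, cf.\ \cite{GLV}.

Section \ref{Prel} contains the facts we quote and a bound for $\GD$. In Section \ref{Obl} we
estimate $\GN-\Gamma$ and prove Theorem \ref{main}. An elementary integral is estimated in the
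Appendix.\medskip

We use one symbol for a kernel and for the operator it defines as in (\ref{solution}).
Let $d(x)={\rm dist}(x,\partial\cK)$. For $x\in\cK$ we have
\begin{equation}\label{dist}
d(x)\le|x'|,\qquad d(x)\le x_1-\phi(\hat x)\le\sqrt{1+\Lambda^2}\,d(x).
\end{equation}
For $t>s$ we put $\rho=\sqrt{t-s}$ and
$$
\delta_x=\min\{d(x),\rho\},\qquad \cR_x=\frac{|x'|}{|x'|+\rho},\qquad
G=\rho^{-n}\exp\Big(-\frac{\sigma|x-y|^2}{\rho^2}\Big).
$$
The positive constants $C$ and $\sigma$ may change from one occurrence to the next. In particular,
$G$ absorbs any power of $1+|x-y|/\rho$.

\section{Preliminary results}\label{Prel}

\subsection{Known estimates}

The fundamental solution $\Gamma(x,y;t,s)$ of $\cL$ is the Gaussian density in $x-y$ with
covariance matrix $2\int_s^t(a^{ij}(\tau))\,d\tau$ for $t>s$, and is zero for $t\le s$. Hence
\begin{equation}\label{gauss}
|D_x^\alpha D_y^\beta\Gamma|\le C\rho^{-|\alpha|-|\beta|}\,G .
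\end{equation}
We quote the unweighted coercive estimate in the whole space.

\begin{prop}\label{whole}
For $g\in C_0^\infty(\mathbb R^n\times\mathbb R)$ and $1<p,q<\infty$, the inequality
$\|D^2\Gamma g\|\le C(n,\nu,p,q)\|g\|$ holds in $L_q(\mathbb R;L_p(\mathbb R^n))$
{\rm(\cite{Kr2}, \cite{Kr})} and in $L_p(\mathbb R^n;L_q(\mathbb R))$ {\rm(\cite[Sect.~2]{KN})}.
\end{prop}

We also need the maximum principle and the standard interior estimate
\begin{equation}\label{interior}
|D^\alpha u(x;t)|\le Cr^{-|\alpha|}\sup_{Q_r(x;t)}|u|
\qquad\mbox{if}\quad \cL u=0\ \ \mbox{in}\ \ Q_r(x;t);
\end{equation}
see \cite[Ch.~III]{LSU} and \cite[Sect.~3.1]{KN1}. Finally, the maximal operator in time,
$$
Mf(y;t)=\sup_{\tau>0}\frac1\tau\int\limits_{t-\tau}^t|f(y;s)|\,ds,
$$
is bounded in $\widetilde L_{p,q}$ by the Hardy--Littlewood theorem, and in $L_{p,q}$ by the
Fefferman--Stein theorem \cite{FS}.

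\subsection{The Dirichlet Green function in the wedge}

We use the following basic properties of $\GD$, see \cite[Sect.~3.2]{KN1}. We have
$0\le\GD\le\Gamma$. As a function of $(x;t)$, $\GD$ vanishes on $\partial\cK$ and is an energy
solution of $\cL u=0$ away from the pole, while
$$
W=\Gamma-\GD
$$
is such a solution in all of $\cK\times\mathbb R$. As functions of $(y;-s)$, they have the same
properties with respect to $\widehat\cL$.

\begin{lem}\label{local}
Let $x\in\cK$, and let $u$ be a solution of $\cL u=0$ in $Q_R^{\cK}(x;t)$ vanishing on
$\partial\cK$. Then
$$
|u(x;t)|\le C\,\frac{\min\{d(x),R\}}{R}\Big(1+\frac R{|x'|}\Big)^{a}\sup_{Q_R^{\cK}(x;t)}|u|.
$$
The same holds for $\widehat\cL$, with $b$ in place of $a$.
\end{lem}

\begin{proof}
We may assume that $d(x)<R$ and that the supremum equals $1$. Put $r=\min\{|x'|,R/8\}$ and
$S=\sup_{Q_r^{\cK}(x;t)}|u|$. It suffices to show that
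\begin{equation}\label{two}
S\le C(r/R)^{1-a},\qquad |u(x;t)|\le CS\,d(x)/r .
\end{equation}
The first inequality is trivial if $r=R/8$. If $r=|x'|<R/8$, it follows from (\ref{crit}) in the
cylinder $Q^{\cK}_{R/2}((0,x'');t)$, since $\cL$ and $\cK$ are invariant under shifts in $x''$.

Since $\partial\omega\in C^{1,1}$, there is $c=c(K)\in(0,1/4)$ such that each $z\in\partial\cK$
with $z'\ne0$ is touched by an exterior ball of radius $2c|z'|$. Put $\varrho=cr$.
The second inequality in (\ref{two}) is trivial unless $d(x)<\varrho$. In that case a boundary
point $z$ nearest to $x$ has $|z'|\ge r/2$, so it is touched by an exterior ball
$B_\varrho(\xi)$. Note that $x\in B_{2\varrho}(\xi)\subset B_r(x)$. In the cylinder
$(\cK\cap B_{2\varrho}(\xi))\times(t-\varrho^2,t]$ take the barrier
$$
w(y;\tau)=2^{k+2}\Big(1-\frac{\varrho^k}{|y-\xi|^k}\Big)+\frac{t-\tau}{\varrho^2},
\qquad k=\frac n{\nu^2}.
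$$
There $w\ge0$ and $\varrho^2\cL w\ge k\big((k+2)\nu-n/\nu\big)-1\ge0$. Also $w\ge1$ if
$|y-\xi|=2\varrho$ or $\tau=t-\varrho^2$. By the maximum principle $|u|\le Sw$.
As $|x-\xi|\le\varrho+d(x)$, we have $w(x;t)\le Cd(x)/\varrho$, and (\ref{two}) follows.
\end{proof}

Below we apply local estimates to $\GD$ and $W$ in cylinders of radii at most $\rho/2$ with
vertices $(y;-s)$ and $(x;t)$. When the arguments range over these cylinders, $t-s$ stays in
$[\rho^2/2,\rho^2]$ and $x-y$ moves by at most $\rho$. So the supremum of $G$ over them is
at most $CG$, with a smaller $\sigma$. Mixed derivatives are estimated by using
(\ref{interior}) first in $(y;-s)$ and then, for difference quotients in $y$, in $(x;t)$.

\begin{lem}\label{Dirichlet}
For $x,y\in\cK$, $t>s$ and $|\alpha|\le2$,
\begin{equation}\label{GDest}
|D_x^\alpha D_y\GD|\le\frac{C}{\delta_x\,\rho^{|\alpha|}}\,\cR_x^{-a}\cR_y^{-b}\,G .
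\end{equation}
\end{lem}

\begin{proof}
Start from $0\le\GD\le CG$. Lemma \ref{local} with $R=\rho/2$ in the variables $(y;-s)$ gives
$\GD\le C(\delta_y/\rho)\cR_y^{-b}G$. Inserting this bound into the same lemma in the variables
$(x;t)$, we get
\begin{equation}\label{zero}
0\le\GD\le C\,\frac{\delta_x\delta_y}{\rho^2}\,\cR_x^{-a}\cR_y^{-b}\,G .
\end{equation}
Now use (\ref{interior}) with radii $\delta_y/2$ and $\delta_x/2$. In these cylinders $d(x)$,
$d(y)$, $|x'|$, $|y'|$ and $\rho$ change by a factor of at most $2$, so the right-hand side of
(\ref{zero}) is simply multiplied by $C\delta_x^{-|\alpha|}\delta_y^{-1}$. Since
$\delta_x^{2-|\alpha|}\le\rho^{2-|\alpha|}$, we obtain (\ref{GDest}).
\end{proof}

\section{Oblique derivative problem}\label{Obl}

\subsection{An estimate for the difference $\GN-\Gamma$}

Since $D_{y_1}\Gamma=-D_{x_1}\Gamma$, formula (\ref{GN}) with $\Gamma$ in place of $\GD$ returns
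$\Gamma$. Therefore
\begin{equation}\label{H}
H:=\GN-\Gamma=-\int\limits_0^\infty D_{y_1}W(x+\zeta e_1,y;t,s)\,d\zeta .
\end{equation}

\begin{sats}\label{kernel}
For every $\varepsilon>0$ and for $x,y\in\cK$, $t>s$, $|\alpha|\le2$,
\begin{equation}\label{Hest}
|D_x^\alpha H|\le\frac{C(\varepsilon)}{\rho^{|\alpha|}}\Big(\frac{\rho}{d(x)}\Big)^{\varepsilon}
\cR_x^{-a}\cR_y^{-b}\,G .
\end{equation}
\end{sats}

\begin{proof}
We claim that
\begin{equation}\label{West}
|D_x^\alpha D_yW|\le\frac{C}{\delta_x\,\rho^{|\alpha|}}\,\cR_x^{-a}\cR_y^{-b}\,G\,
\exp\Big(-\frac{\sigma d(x)^2}{\rho^2}\Big).
\end{equation}
Without the last factor this follows from (\ref{gauss}) and (\ref{GDest}). If
$d(x)\le2(|x-y|+\rho)$, that factor can be extracted from $G$.

Suppose that $d(x)>2(|x-y|+\rho)$. Then $\delta_x=\rho$ and $d(y)>d(x)/2+\rho$. As a function of
$(x;t)$, $W$ vanishes for $t\le s$, equals $\Gamma$ on $\partial\cK$ and tends to zero as
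$|x|\to\infty$. So for any values of the arguments the maximum principle gives
$$
0\le W\le C\sup_{0<r\le\rho}r^{-n}\exp\Big(-\frac{\sigma d(y)^2}{r^2}\Big)
\le Cd(y)^{-n}\exp\Big(-\frac{\sigma d(y)^2}{2\rho^2}\Big).
$$
Applying (\ref{interior}) with both radii equal to $\rho/2$, we find
$$
|D_x^\alpha D_yW|\le C\rho^{-n-1-|\alpha|}\exp\big(-\sigma d(x)^2/\rho^2\big).
$$
Since $|x-y|<d(x)/2$, this proves (\ref{West}). The exponential in (\ref{West}) absorbs the
factor $1+d(x)/\rho$, so we may replace $\delta_x$ by $d(x)$ there.

Now let $z=x+\zeta e_1$, $\zeta>0$. By (\ref{dist}) we have $d(x)+\zeta\le Cd(z)$, whence
$$
|x'|\le|z'|+\zeta\le C|z'|,\qquad |x-y|\le|z-y|+Cd(z).
$$
Thus (\ref{West}) at the point $z$ implies
$$
|D_z^\alpha D_yW(z,y;t,s)|\le\frac{C}{\rho^{|\alpha|}}\,\cR_x^{-a}\cR_y^{-b}\,G\cdot
\frac{\exp\big(-\sigma(d(x)+\zeta)^2/\rho^2\big)}{d(x)+\zeta},
$$
where $G$ is evaluated at $x-y$. The last fraction does not exceed
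$C(\varepsilon)\rho^\varepsilon(d(x)+\zeta)^{-1-\varepsilon}$. Integration in $\zeta$ justifies
differentiation in (\ref{H}) and gives (\ref{Hest}).
\end{proof}

\subsection{Coercive estimates in both scales}

For $|\alpha|=2$ the majorant in (\ref{Hest}) is a multiple of
$$
\cT_{a,b}=\frac1{\rho^{2}}\Big(\frac{\rho}{d(x)}\Big)^{\varepsilon}\cR_x^{-a}\cR_y^{-b}\,G .
$$

\begin{lem}\label{Schur}
Let $a,b\ge0$ and $a<\mu+m/p<m-b$. Then for all sufficiently small $\varepsilon>0$ and every
$\sigma>0$,
$$
\||x'|^\mu\,\cT_{a,b}f\|_X\le C\,\||x'|^\mu f\|_X,\qquad X=L_{p,q}\ \mbox{or}\ \widetilde L_{p,q}.
$$
\end{lem}

\begin{proof}
Fix $x,y$ and denote the kernel by $\cT(\tau)$, where $\tau=t-s$. The function
$\tau^{(n+2)/2}\cT(\tau)$ increases, so
$\cT(\tau)\le C\int_\tau^\infty\cT(\theta)\,d\theta/\theta$. By Fubini's theorem,
$$
\int\limits_0^\infty\cT(\tau)|f(y;t-\tau)|\,d\tau\le C\,k(x,y)\,Mf(y;t),
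$$
where
$$
k(x,y)=\int\limits_0^\infty\Big(\frac{\rho}{d(x)}\Big)^{\varepsilon}\cR_x^{-a}\cR_y^{-b}\,G\,
\frac{d\rho}\rho .
$$
The operator $M$ is bounded in $X$ and commutes with the weight. Hence it suffices to prove that
the kernel $k$ defines a bounded operator in $L_p(\cK;|x'|^{\mu p}dx)$. Indeed, the estimate in
$L_{p,q}$ then follows by integration in $t$, and the one in $\widetilde L_{p,q}$ by Minkowski's
inequality, because $k\ge0$.

Put $\beta=\mu+m/p$, so that $a<\beta<m-b$ and $b<m-\beta<m-a$. Let
$$
h_1(x)=|x'|^{-\beta}d(x)^{-2\varepsilon},\qquad
h_2(x)=|x'|^{\beta-m}d(x)^{-2(p-1)\varepsilon};
$$
then $h_1^{1-p}h_2=|x'|^{\mu p}$. For small $\varepsilon$, Lemma \ref{integral} (see Appendix)
gives
$$
\int\limits_{\cK}k(x,y)h_1(y)\,dy\le\frac{C}{|x'|^{\beta}d(x)^{\varepsilon}}
\int\limits_0^\infty\frac{\rho^{\varepsilon-1}\,d\rho}{(d(x)+\rho)^{2\varepsilon}}=Ch_1(x).
$$
The same lemma with $(x,a)$ and $(y,b)$ interchanged gives
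$$
\int\limits_{\cK}k(x,y)h_2(x)\,dx\le\frac{C}{|y'|^{m-\beta}}
\int\limits_0^\infty\frac{\rho^{\varepsilon-1}\,d\rho}{(d(y)+\rho)^{(2p-1)\varepsilon}}=Ch_2(y).
$$
By H\"older's inequality and the first of these bounds, for $v\ge0$ we have
$$
\Big(\int\limits_{\cK}k(x,y)v(y)\,dy\Big)^p\le Ch_1(x)^{p-1}
\int\limits_{\cK}k(x,y)v(y)^ph_1(y)^{1-p}\,dy .
$$
It remains to multiply by $h_1(x)^{1-p}h_2(x)$, integrate in $x$ and use the second bound.
\end{proof}

{\bf Proof of Theorem \ref{main}.}
Let first $f\in C_0^\infty(\cK\times\mathbb R)$, and write $u=\Gamma f+Hf$. Estimate
(\ref{Hest}) with $\varepsilon=n+2$ shows that the kernels $D_x^\alpha H$, $|\alpha|\le2$, are
locally bounded up to $t=s$. So $Hf$ can be differentiated twice under the integral sign.
By (\ref{H}), $\cL Hf=0$ and $D_1Hf=-W(D_1f)$. Hence $\cL u=f$ and $D_1u=\GD(D_1f)$, that is,
$u$ solves (\ref{problem}).

Put $g=|x'|^\mu f\in C_0^\infty(\cK\times\mathbb R)$. Then
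$$
|x'|^\mu D^2\Gamma f-D^2\Gamma g=\int\limits_{-\infty}^t\int\limits_{\cK}
\big(|x'|^\mu-|y'|^\mu\big)\,D_x^2\Gamma(x,y;t,s)\,f(y;s)\,dyds .
$$
For $0<\varepsilon\le1$,
$$
\big||x'|^\mu-|y'|^\mu\big|\le C\Big(\frac{|x-y|}{|x'|}\Big)^{\varepsilon}
\big(|x'|^\mu+|y'|^\mu\big);
$$
this follows from the mean value theorem if $|x-y|\le|x'|/2$, and is trivial otherwise.
By (\ref{gauss}) and $d(x)\le|x'|$, the kernel in the last integral is therefore majorized by
$C(|x'|^\mu+|y'|^\mu)\cT_{0,0}$. Together with (\ref{Hest}) and $\cT_{0,0}\le\cT_{a,b}$, this
yields the pointwise inequality
$$
|x'|^\mu|D^2u|\le|D^2\Gamma g|+C\,\cT_{0,0}|g|+C\,|x'|^\mu\,\cT_{a,b}|f| .
$$
Choose $\varepsilon$ small. The norm in $X$ of each term on the right is at most $C\|g\|_X$: for
the first by Proposition \ref{whole}, for the second by Lemma \ref{Schur} with $a=b=\mu=0$, and
for the third by Lemma \ref{Schur} and (\ref{ab}). The equation gives the same bound for
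$|x'|^\mu\partial_tu$, and (\ref{est}) is proved.\medskip

For general $f$, take $f_j\in C_0^\infty(\cK\times\mathbb R)$ tending to $f$ in the weighted norm,
and let $u_j=\GN f_j$. By (\ref{est}), $\partial_tu_j$ and $D^2u_j$ converge in that norm. Since
$\mu<m-m/p$, they converge in $L_1$ on bounded subsets of $\cK\times\mathbb R$, and so does
$D_1u_j=\int_{\phi(\hat x)}^{x_1}D_1^2u_j\,d\zeta$. By the Poincar\'e inequality, the functions
$u_j$ converge in $L_{1,\loc}$ after subtraction of suitable affine functions of $(\hat x,x'')$.
The limit satisfies (\ref{problem}) and (\ref{est}). If (\ref{solution}) converges absolutely,
in the sense that $|\GN||f|\in L_{1,\loc}$, nothing has to be subtracted. Indeed, taking for $f_j$
sufficiently fine mollifications of bounded, compactly supported truncations of $f$, we have
$u_j\to\GN f$ in $L_{1,\loc}$ by dominated convergence. \hfill$\square$

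\begin{Rem}\label{example}
{\rm The following example, which is not needed for the proof, supplements Remark \ref{const}.
Let $m=n=p=q=2$, $\mu=-2/3$, $K=\{x_1>-|x_2|\}$ and
$\cL_\theta=\partial_t-D_1^2-\theta^2D_2^2$, where $1/2\le\theta<1$. Rescaling $x_2$ and using
\cite[Theorem 2.4]{KN1}, we find $\lambda_c^\pm=\lambda:=\pi/(\pi+2\arctan\theta)>2/3$, so
(\ref{mu}) holds. Let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put
$$
u=\chi(x_1)\chi(4x_2)\chi(t)\,{\rm Re}\,(x_1+ix_2/\theta)^{1+\lambda},\qquad f=\cL_\theta u .
$$
Then $D_1u$ is the energy solution of the Dirichlet problem with right-hand side $D_1f$, so $u$
is given by (\ref{solution}). As $\theta\to1$, the norm $\||x|^\mu f\|_2$ stays bounded, whereas
$\||x|^\mu D^2u\|_2^2\ge c\int_0^{1/4}r^{2\lambda-7/3}dr\to\infty$. Here $\nu=1/4$, $\mu$, $p$,
$q$ and $\cK$ are all fixed.}
\end{Rem}

\section{Appendix}

\begin{lem}\label{integral}
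Let $0\le a\le\beta$, $b\ge0$, $\gamma\ge0$ and $(\beta+b)/m+\gamma<1$. Then for $x\in\cK$ and
$\rho>0$,
$$
\int\limits_{\cK}\cR_x^{-a}\cR_y^{-b}\,G\,|y'|^{-\beta}d(y)^{-\gamma}\,dy\le
C\,|x'|^{-\beta}(d(x)+\rho)^{-\gamma}.
$$
\end{lem}

\begin{proof}
By homogeneity we may take $\rho=1$. The functions $|x'|$ and $d(x)$ are $1$-Lipschitz, so the
ratios $(|x'|+1)/(|y'|+1)$ and $(d(x)+1)/(d(y)+1)$ do not exceed $1+|x-y|$, and their powers are
absorbed by $G$. Also $\cR_x^{-a}\le\cR_x^{-\beta}$. It is therefore enough to bound
$$
\int\limits_{\cK}\Big(1+\frac1{|y'|}\Big)^{\beta+b}\Big(1+\frac1{d(y)}\Big)^{\gamma}\,G\,dy
$$
uniformly in $x$. For $0\le\theta<1$, both
$$
\int\limits_{\cK}\Big(1+\frac1{|y'|}\Big)^{m\theta}G\,dy\qquad\mbox{and}\qquad
\int\limits_{\cK}\Big(1+\frac1{d(y)}\Big)^{\theta}G\,dy
$$
are so bounded: in the first, integrate in $y'$ first; in the second, use (\ref{dist}) and
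integrate in $y_1$ first. H\"older's inequality with $\theta=(\beta+b)/m+\gamma$ finishes the
proof.
\end{proof}

\end{document}
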